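# On the Complexity of Tree-like Network Sparsification with Spanning Stars

Claude

*Autonomous unpublished manuscript*

## Abstract

In **Stars NWS**, the input is an edge-weighted graph with $n$ vertices and $m$ edges and a collection of $c$ vertex sets, called communities. The task is to select at most $\ell$ edges of total weight at most $b$ so that every community contains a spanning star. Herrendorf, Komusiewicz, Morawietz, and Sommer [MFCS '24] solved the problem in $m^{4t}\cdot\mathrm{poly}(|I|)$ time, where $t$ is the feedback edge number of the solution. They asked whether it is fixed-parameter tractable for $t$.

We show that the answer depends on the weights. The unweighted problem can be solved in $2^{O(t\log t)}\cdot\mathrm{poly}(|I|)$ time. The weighted problem is W[1]-hard for $t$, even on cliques with weights 1 and 2, but it can be solved in $2^{O(t\log t)}\cdot m^{t}\cdot\mathrm{poly}(|I|)$ time. Both algorithms work for a parameter $\tau\le t$ that disregards the cycles forced by the community hypergraph. We also strengthen the known compression of 3-SAT from communities of size four to communities of size three.

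## 1 Introduction

Large networks are often thinned out before they are stored or analyzed. If the network comes with known groups of vertices, then the thinned network should keep each group together. Gionis et al. [GRTT17] formalized this task as community-aware network sparsification. We study the variant in which every group must keep a member that is adjacent to all other members.

> **Stars NWS**
>
> **Input:** A graph $G=(V,E)$, a collection $\mathcal C$ of $c$ subsets of $V$ (the *communities*), weights $\omega\colon E\to\mathbb R_+$, an integer $\ell$, and a number $b$.
>
> **Question:** Is there a set $E'\subseteq E$ with $|E'|\le \ell$ and $\omega(E')\le b$ such that every community induces a subgraph of $(V,E')$ with a spanning star?

Such a set $E'$ is a *solution*. In **Unweighted Stars NWS**, only the bound $\ell$ is present. In **Connectivity NWS**, each community only has to induce a connected subgraph.

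Let $x$ be the number of connected components of the hypergraph $(V,\mathcal C)$. Every solution has at least $n-x$ edges, and $t:=\ell-n+x$ bounds the feedback edge number of every inclusion-minimal solution. Our two main results concern this parameter.

- Unweighted Stars NWS is fixed-parameter tractable for $t$.
- Stars NWS is W[1]-hard for $t$, and the exponent of $m$ in its running time can be lowered from $4t$ to $t$.

**Known Results.** Stars NWS is NP-hard [GRTT17], even on unweighted cliques [CHM+18]. Korach and Stern [KS08] solved a restricted version in which the solution is a tree. The closest work is that of Herrendorf et al. [HKMS24], who gave an $m^{4t}\cdot\mathrm{poly}(|I|)$-time algorithm and named the existence of an FPT-algorithm for $t$ as their main open question. To our knowledge, no better bound was known, with or without weights.

Connectivity NWS is polynomial-time solvable for $t=0$ [KS03, KMN14] and NP-hard for $t=1$ [HKMS24]. On unweighted cliques, it is FPT for $t$ plus the maximum community size [CKN+15].

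Herrendorf et al. also reduced 3-SAT formulas of size $N$ to instances of both problems with $O(\sqrt N)$ vertices and communities of size at most four. They concluded that $2^{o(n^2+c)}$-time algorithms would contradict the Exponential Time Hypothesis (ETH). Refutations of the ETH were announced in October 2026; see the discussion in [MIT26]. None of our results assumes the ETH or its negation.

**Our Results and Organization of the Work.** In Section 2, we compute a lower bound $r\ge n-x$ on the solution size and define $\tau:=\ell-r\le t$.

In Section 3, we give two compressions of 3-SAT. The first uses $O(\sqrt N)$ vertices and communities of size at most three. This size is best possible, since size two is trivial. The second has $\ell=O(N/\log N)$.

Section 4 contains the main results and does not depend on Section 3. We use the notion of local cycles from [HKMS24]. However, we do not enumerate the local cycles of an unknown solution. We start from those of a known, slightly too large solution, and reduce the task of improving it to a hypergraph cut problem. Table 1 gives an overview.

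| Problem | Known [HKMS24] | This work |
|---|---|---|
| Unweighted Stars NWS | $m^{4t}$ | $2^{O(\tau\log\tau)}$ (Theorem 4.1) |
| Stars NWS | $m^{4t}$ | $2^{O(\tau\log\tau)}\cdot m^{\tau}$ (Theorem 4.5) |
| Stars NWS, hardness for $t$ | open | W[1]-hard (Theorem 4.8) |
| Community size in the $O(\sqrt N)$-vertex compression | 4 | 3 (Theorem 3.1) |

*Table 1: Overview of the results. Polynomial factors are omitted, and $\tau\le t$.*

## 2 Preliminaries and Basic Observations

**Preliminaries.** We write $uv$ for the pair $\{u,v\}$ and $|I|$ for the input size. For $\tau\le1$, the expression $2^{O(\tau\log\tau)}$ denotes a constant. For background on parameterized complexity, see [CFK+15].

For $D\subseteq V$, let $\mathrm{univ}(D)$ be the set of vertices of $D$ that are adjacent in $G$ to all other vertices of $D$. Communities with fewer than two vertices can be dropped. If $\mathrm{univ}(C)=\emptyset$ for some remaining community $C$, then there is no solution. We assume that neither case occurs.

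Let $P$ be the set of vertex pairs that are contained in a community. A family $\mathcal D$ of vertex sets is *admissible* if each member is a community or an edge of $E\cap P$. An *assignment* for $\mathcal D$ is a map $f$ that chooses a *center* $f(D)\in\mathrm{univ}(D)$ for each $D\in\mathcal D$. Its edge set is
$$E(f):=\{f(D)v : D\in\mathcal D,\ v\in D\setminus\{f(D)\}\}.$$
Every solution contains $E(f)$ for some assignment $f$ for $\mathcal C$, so it suffices to consider these edge sets.

**A smaller parameter.** Identify subsets of $P$ with vectors in $\mathrm{GF}(2)^P$. Let $T$ be the subspace spanned by the triangles $\{uv,vw,uw\}$ whose three vertices lie in a common community. Span and independence of *pairs* always refer to their images in $\mathrm{GF}(2)^P/T$. For $A\subseteq P$, let $\mathrm{rank}(A)$ be the dimension of the span of $A$, and let
$$\mathrm{null}(A):=|A|-\mathrm{rank}(A)=\dim\{Z\in T: Z\subseteq A\}.$$
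Adding a pair to $A$ increases $\mathrm{null}(A)$ by zero or one. We set $r:=\mathrm{rank}(P)$ and $\tau:=\ell-r$. Both can be computed by Gaussian elimination.

**Observation 2.1.** *All assignments $f$ for an admissible family have the same value $\mathrm{rank}(E(f))$. For the family $\mathcal C$, we have $|E(f)|=r+\mathrm{null}(E(f))$. Moreover, $\tau\le t$.*

*Proof.* A spanning star of $D$ spans every pair in $D$. Hence, $E(f)$ has the same span as the set of all pairs contained in members of the family. This gives the first two statements. The space $T$ lies in the cycle space of the graph $(V,P)$, which has dimension $|P|-n+x$. Thus, $r=|P|-\dim T\ge n-x$. ∎

We reject instances with $\tau<0$. The gap between $\tau$ and $t$ is unbounded: if all communities have size two and $\ell=c$, then $\tau=0$, whereas $t$ is the feedback edge number of $(V,P)$.

**Basic Observations.** Let $g$ be an assignment for an admissible family $\mathcal D$, and let $uv\subseteq D\in\mathcal D$. The *$g$-route of $uv$ in $D$* is $\{uv\}$ if $g(D)\in\{u,v\}$, and $\{g(D)u,\,g(D)v\}$ otherwise. A route is a path in $E(g)$, and its endpoints determine the pair.

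A pair is *contested* if it has different $g$-routes in two members of $\mathcal D$. Two different routes of a pair are edge-disjoint. Their union is a cycle of length three or four that belongs to $T$, and we call it a *local cycle*. Let $F(g)$ be the set of edges on local cycles. The next lemma is a linear-algebra version of a bound in [HKMS24].

**Lemma 2.2.** *We have $|F(g)|\le4\,\mathrm{null}(E(g))$. If a pair has a $g$-route that is not contained in $F(g)$, then it has no other $g$-route.*

*Proof.* Choose a maximal linearly independent set of local cycles. It has at most $\mathrm{null}(E(g))$ members, and it covers $F(g)$ because every local cycle is a sum of its members. The second statement holds because all routes of contested pairs lie in $F(g)$. ∎

For $F\subseteq E(g)$, let $Q_g(F)$ be the set of pairs that have a $g$-route contained in $F$.

**Lemma 2.3.** *We have $|Q_g(F)|\le2|F|^2$. Moreover, $|E(f)\cap Q_g(F)|\le|F|+\mathrm{null}(E(f))$ for every assignment $f$.*

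*Proof.* Both vertices of a pair in $Q_g(F)$ are incident with $F$, which gives the first bound. The set $F$ spans $Q_g(F)$. Hence, $E(f)\cap Q_g(F)$ has rank at most $|F|$, and its nullity is at most $\mathrm{null}(E(f))$. ∎

## 3 Two Compressions of 3-SAT

Let $\phi$ be a formula with $N$ literal occurrences and at most three literals per clause. At the cost of a constant factor in $N$, we may assume that every variable occurs at most three times [Tov84].

### 3.1 Communities of Size Three

We combine the Vertex Cover gadget of Du and Miller [DM88] with the idea of [HKMS24] to store the choices in the edges of a small clique.

**Theorem 3.1.** *In polynomial time, $\phi$ can be transformed into an equivalent instance of Unweighted Stars NWS, and of Unweighted Connectivity NWS, in which $G$ is a clique, $n=O(\sqrt N)$, $c=O(N)$, and all communities have size at most three.*

*Proof.* Let $\Gamma$ be the graph on the occurrences in which two occurrences are adjacent if they lie in the same clause or are complementary. It has maximum degree at most four. The formula is satisfiable if and only if $\Gamma$ has a vertex cover of size $k$, where $k$ is $N$ minus the number of clauses.

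**Construction:** Let $p:=\lceil\sqrt N\rceil$. Place the vertices of $\Gamma$ in distinct cells of a $p\times p$ grid, and let $\rho(u)$ be the row of $u$. Let $h$ be the number of edges of $\Gamma$ that join different rows. Each of them shares a row with fewer than $8p$ others. Thus, we can color these edges greedily with $8p$ colors so that edges sharing a row have different colors.

Add one column for each color. Replace each edge $uv$ of color $\gamma$ by the path $u,(\rho(u),\gamma),(\rho(v),\gamma),v$. All new cells are distinct. Subdividing an edge twice increases the vertex cover number by exactly one. Hence, the resulting graph $\Gamma'$ has a vertex cover of size $k+h$ if and only if $\phi$ is satisfiable. Every edge of $\Gamma'$ joins two cells of a common row or column.

Let $G$ be the clique whose vertices are the $p$ rows and the $9p$ columns. Each cell is then an edge of $G$. Make every pair of rows and every pair of columns a community. For each edge of $\Gamma'$, make the union of its two cells a community. Set $\ell:=\binom p2+\binom{9p}2+k+h$.

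**Correctness:** The communities of size two force their edges, which leaves a budget of $k+h$. Each community of size three contains one forced edge. It is therefore connected, or equivalently has a spanning star, if and only if one of its two cells is selected. Thus, a solution exists if and only if $\Gamma'$ has a vertex cover of size at most $k+h$. ∎

The Satisfiability Hypothesis [SH90] (see also [MIT26]) states that there is no $\varepsilon>0$ for which CNF-SAT on inputs of length $L$ can be solved in $O(2^{L^{1-\varepsilon}})$ time. Under this hypothesis, Theorem 3.1 excludes the running time $2^{O((n^2+c)^{1-\varepsilon})}$ for every $\varepsilon>0$.

### 3.2 Solutions with Few Edges

In the next reduction, a single edge stores $\Theta(\log N)$ truth values, in the spirit of [LMS18]. The values are moved in groups by radix sort, as in external-memory permuting [AV88].

**Theorem 3.2.** *In polynomial time, $\phi$ can be transformed into an equivalent instance of Unweighted Stars NWS in which $G$ is a clique and $\ell=O(N/\log N)$.*

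*Proof.* Assume $N\ge2$. Let $p:=\lceil N^{1/5}\rceil$, $w:=\lceil\log_2p\rceil$, and $M:=pw$. Number the variables with five base-$p$ digits.

**Blocks and Words:** Let $\prec_0$ order the occurrences so that each clause is consecutive. For $i=1,\dots,5$, obtain $\prec_i$ from $\prec_{i-1}$ by stably sorting on the $i$th least significant digit of the variable. In $\prec_5$, the occurrences of each variable are consecutive.

Cut each order into intervals, called *blocks*, of size between $M$ and $M+2$. The last block may be smaller. Do this without splitting a clause in $\prec_0$ or a variable in $\prec_5$. Each order has at most $h:=N/M+1$ blocks.

Along $\prec_i$, the pair consisting of the $i$th digit and the index of the $\prec_{i-1}$-block is lexicographically nondecreasing, and it takes at most $ph$ values. Hence, there are at most $(p+1)h$ nonempty intersections of a $\prec_{i-1}$-block with a $\prec_i$-block. Split each of them into as few sets of size at most $w$ as possible. These sets are the *words of layer $i$*. Each word is *incident* with the two blocks that define it. The total number of words is
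$$\mu\le5\bigl(N/w+(p+1)h\bigr)=O(N/\log N).$$
A block is incident with at most $2(M+2)$ words. We can thus greedily give each word $W$ one of $4(M+2)$ colors $\gamma(W)$ so that words incident with a common block have different colors.

**The Formula:** For each occurrence $o$ and each $i\in\{1,\dots,5\}$, introduce a variable $s_{o,i}$. It is *owned* by the layer-$i$ word that contains $o$. Attach the following clauses to the blocks.

- A $\prec_0$-block receives its clauses of $\phi$, written in the variables $s_{o,1}$.
- For $1\le i\le4$, a $\prec_i$-block receives clauses expressing $s_{o,i}=s_{o,i+1}$ for each of its occurrences $o$.
- A $\prec_5$-block receives clauses expressing $s_{o,5}=s_{o',5}$ for any two of its occurrences $o,o'$ of the same variable.

The resulting formula $\psi$ is satisfiable if and only if $\phi$ is. Each clause uses only variables owned by words incident with its block.

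**Construction:** Let $X$ be the set of pairs $(\gamma,\alpha)$, where $\gamma$ is a color and $\alpha\in\{0,1\}^w$. For a word $W$, let $X_W:=\{\gamma(W)\}\times\{0,1\}^w$, and read the first $|W|$ bits of $\alpha$ as values of the variables owned by $W$. Let $G$ be the clique on $X$ and the blocks. The communities are:

1. all pairs in $X$;
2. the sets $X_W\cup\{B\}$, $X_W\cup\{B'\}$, and $X_W\cup\{B,B'\}$ for each word $W$ with incident blocks $B$ and $B'$;
3. the set $L_K\cup\{B\}$ for each clause $K$ attached to a block $B$. Here, $L_K$ contains $(\gamma(W),\alpha)$ if $W$ is incident with $B$ and the values that $\alpha$ gives to the variables of $W$ make a literal of $K$ true.

Set $\ell:=\binom{|X|}2+2\mu$. Since $|X|=O(N^{2/5}\log N)$, we have $\ell=O(N/\log N)$.

**Correctness:** $(\Rightarrow)$ Take a satisfying assignment of $\psi$, and let $\alpha_W$ encode its values on the variables of $W$. Select all pairs in $X$, and join each $(\gamma(W),\alpha_W)$ to both blocks of $W$. Then every community has a center in $X$.

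$(\Leftarrow)$ A solution contains all pairs in $X$. Each block $B$ has a neighbor in $X_W$ for every incident word $W$, and these sets $X_W$ are disjoint. This exhausts the budget, so each such neighbor is unique and there are no other edges. In particular, the two blocks $B,B'$ of $W$ are nonadjacent. The center of $X_W\cup\{B,B'\}$ is therefore their common neighbor $(\gamma(W),\alpha_W)$. The strings $\alpha_W$ define a truth assignment. For each clause $K$, its block has a neighbor in $L_K$, so this assignment satisfies $K$. ∎

Since $t\le\ell$, a $2^{O(t)}\cdot\mathrm{poly}(|I|)$-time algorithm for Unweighted Stars NWS would solve 3-SAT in $2^{O(N/\log N)}$ time. For comparison, the subexponential bound reported in [Maj26] is $2^{O(N/\sqrt{\log N})}$.

## 4 Parameterization by the Feedback Edge Number of a Solution

We state both algorithms for $\tau$. By Observation 2.1, their bounds also hold with $t$ in place of $\tau$.

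### 4.1 An FPT-Algorithm for Unweighted Stars NWS

**Theorem 4.1.** *Unweighted Stars NWS can be solved in $2^{O(\tau\log\tau)}\cdot\mathrm{poly}(|I|)$ time. For a yes-instance, the algorithm returns an assignment with the minimum number of edges.*

The algorithm uses iterative compression [RSV04]. Given an assignment $g$ of small nullity, we show that centers only need to move along edges of $F(g)$. After guessing the few solution edges in $Q_g(F(g))$, we are left with a labeling problem on a hypergraph whose nodes are the communities. We solve this problem first.

**A labeling problem.** Consider a hypergraph with nonempty, possibly repeated hyperedges, in which every node has a list of labels from a set of size $q$. A *labeling* $\lambda$ picks a label from the list of each node. Its *cost* is $\sum_e(|\lambda(e)|-1)$, where $\lambda(e)$ is the set of labels on the hyperedge $e$. We call $e$ *mixed* if $|\lambda(e)|\ge2$.

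**Lemma 4.2.** *For $\kappa\ge1$, we can compute a minimum-cost labeling, or decide that no labeling has cost at most $\kappa$, in $(2q\kappa)^{O(\kappa)}$ times polynomial time.*

The proof adapts the pushing argument for important separators [Mar06, CLL09] to this cost function.

*Proof.* For a node set $R$, let $\delta(R)$ be the collection of hyperedges with nodes both inside and outside $R$, and let $d(R):=|\delta(R)|$. The function $d$ is submodular. Among the sets that contain one given set and avoid another, $d$ has a unique inclusion-maximal minimizer. It can be found by maximum-flow computations [Law73].

**Claim 1.** *Let $s$ be a node such that no label lies in all lists of its connected component, and let $a$ be a label in the list of $s$. In polynomial time, we can compute a collection $\mathcal Z_a$ of at most $\kappa^2$ hyperedges with the following property. If some labeling of cost at most $\kappa$ gives $s$ the label $a$, then some labeling of cost at most $\kappa$ makes a member of $\mathcal Z_a$ mixed.*

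*Proof of Claim 1.* Let $U$ be the set of nodes whose list lacks $a$. Start with $S_0:=\{s\}$ and $\mathcal Z_a:=\emptyset$. Round $i=1,2,\dots$ has three steps.

1. Let $R_i$ be the maximal minimizer of $d$ among the supersets of $S_{i-1}$ that avoid $U$. Stop if $d(R_i)>\kappa$.
2. Add $\delta(R_i)$ to $\mathcal Z_a$, and let $S_i$ be the union of $R_i$ and all hyperedges in $\delta(R_i)$.
3. Stop if $S_i$ meets $U$.

Since $U$ meets the component of $s$, we have $d(R_i)\ge1$, and thus $S_i\supsetneq R_i$. The maximality of $R_i$ gives $d(R_{i+1})>d(R_i)$. Hence, the procedure stops and $|\mathcal Z_a|\le\kappa^2$.

Among the labelings of cost at most $\kappa$ that give $s$ the label $a$, choose one for which the set $Y$ of nodes with label $a$ is largest. Every member of $\delta(Y)$ is mixed, so $d(Y)\le\kappa$.

Let $R\supseteq Y$ avoid $U$, and consider giving all nodes of $R$ the label $a$. A hyperedge in $\delta(R)\setminus\delta(Y)$ gains at most one label. A hyperedge in $\delta(Y)\setminus\delta(R)$ was mixed and lies in $R$, so it loses at least one label. No other hyperedge increases its number of labels. The cost thus changes by at most $d(R)-d(Y)$. By the choice of $Y$,
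$$d(R)\le d(Y)\ \text{ implies }\ R=Y.\tag{1}$$

Assume that no member of $\mathcal Z_a$ is mixed, and suppose that $S_{i-1}\subseteq Y$, which holds for $i=1$. Then $d(R_i)\le d(Y)\le\kappa$, so the procedure does not stop in Step 1. Moreover, $d(Y\cap R_i)\ge d(R_i)$, so submodularity gives $d(Y\cup R_i)\le d(Y)$. By (1), we have $R_i\subseteq Y$. The hyperedges in $\delta(R_i)$ are not mixed, so $S_i\subseteq Y$, and the procedure does not stop in Step 3. By induction, it never stops, a contradiction. ◁

We now search recursively for a labeling of cost at most $\kappa$. Fail if a list is empty. Label and delete every component whose lists have a common label; this costs nothing. Succeed if no node remains. Otherwise, every labeling has a mixed hyperedge, so fail if the budget is zero.

In the remaining case, pick a node $s$. Branch over all labels $a$ in its list, all $e\in\mathcal Z_a$, and all label sets $\Lambda$ with $2\le|\Lambda|\le\kappa+1$. In each branch, intersect the lists of the nodes of $e$ with $\Lambda$, delete the hyperedge $e$, and decrease the budget by $|\Lambda|-1$.

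A labeling found in a branch has cost at most $\kappa$ in the current instance. Conversely, if such a labeling exists, then by Claim 1 some branch with $\Lambda=\lambda(e)$ succeeds.

Let $\beta:=q^3\kappa^2$ for the initial value of $\kappa$. At most $q\cdot\kappa^2\cdot q^{j+1}\le\beta^j$ branches decrease the budget by $j\ge1$. By induction on the budget, the search tree has at most $(2\beta)^\kappa$ nodes. Trying the budgets $0,1,\dots,\kappa$ in this order yields a minimum-cost labeling. ∎

**Algorithm-specific notation.** Fix an admissible family $\mathcal D$ and an assignment $g$ for it. Write $F:=F(g)$ and $Q:=Q_g(F)$. For $D\in\mathcal D$, let
$$\mathrm{in}(D):=\{g(D)\}\cup\{v\in D: g(D)v\in F\}.$$
An assignment $f$ is *inner* if $f(D)\in\mathrm{in}(D)$ for all $D\in\mathcal D$. It is *minimum* if it minimizes $|E(f)|$. By Observation 2.1, this is the same as minimizing $\mathrm{null}(E(f))$.

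**Lemma 4.3.** *Some minimum assignment for $\mathcal D$ is inner.*

*Proof.* Let $f$ be a minimum assignment that agrees with $g$ on as many members as possible. Suppose that $u:=f(D)\notin\mathrm{in}(D)$, and let $z:=g(D)$. Then $u\ne z$ and $zu\in E(f)\setminus F$. Obtain $f'$ from $f$ by moving the center to $z$ in every member $D'$ with $g(D')=z$ and $f(D')=u$.

Every edge of $E(f')\setminus E(f)$ has the form $zv$, where $v\notin\{z,u\}$ lies in a changed member $D'$. We have $uv\in E(f)$, and we show that $uv\notin E(f')$.

The $g$-route of $uv$ in $D'$ is $\{zu,zv\}\not\subseteq F$. By Lemma 2.2, every member $D''$ that contains $u$ and $v$ has $g(D'')=z$. Hence, $f'(D'')\neq u$ by the definition of $f'$. If $f'(D'')=v$, then $f(D'')=v$, and $z\in D''$ gives $zv\in E(f)$, a contradiction. Thus, $uv\notin E(f')$.

The map $zv\mapsto uv$ is therefore an injection from $E(f')\setminus E(f)$ to $E(f)\setminus E(f')$. So $f'$ is minimum and agrees with $g$ on more members than $f$ does, a contradiction. ∎

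**Lemma 4.4.** *Given $\mathcal D$ and $g$ with $\mathrm{null}(E(g))\le k$, where $k\ge1$, a minimum assignment for $\mathcal D$ can be computed in $2^{O(k\log k)}\cdot\mathrm{poly}(|I|)$ time.*

*Proof.* By Lemma 2.2, we have $|F|\le4k$. Define a hypergraph with node set $\mathcal D$ that has, for each $e\in E(g)\setminus F$, the nonempty hyperedge
$$\mathcal D_e:=\{D\in\mathcal D: g(D)\in e\subseteq D\}.$$
The *label* of $y\in\mathrm{in}(D)$ at $D$ is $\emptyset$ if $y=g(D)$, and $\{g(D)y\}\subseteq F$ otherwise. There are at most $4k+1$ labels in total, and at a fixed member $D$, the label determines $y$. For an inner assignment $f$, let $\lambda_f(D)$ be the label of $f(D)$ at $D$.

**Claim 2.** *For every inner assignment $f$, the set $E(f)\cap Q$ consists of the edges $f(D)v$ with $D\in\mathcal D$ and $v\in\mathrm{in}(D)\setminus\{f(D)\}$. Moreover,*
$$|E(f)|=|E(f)\cap Q|+|E(g)\setminus F|+\mathrm{cost}(\lambda_f).\tag{2}$$

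*Proof of Claim 2.* Consider a star edge $f(D)v$. If $v\in\mathrm{in}(D)$, then its $g$-route in $D$ lies in $F$, so the edge is in $Q$.

Otherwise, $e:=g(D)v$ lies in $E(g)\setminus F$, we have $D\in\mathcal D_e$, and the $g$-route of $f(D)v$ in $D$ is $\{e\}\cup\lambda_f(D)$. By Lemma 2.2, this is its only $g$-route, so the edge is not in $Q$. Two edges of this second kind are equal if and only if their routes are equal, that is, if and only if they have the same $e$ and the same label. Every $e\in E(g)\setminus F$ and every $D\in\mathcal D_e$ give rise to such an edge. Hence, $|E(f)\setminus Q|=\sum_e|\lambda_f(\mathcal D_e)|$, which is (2). ◁

**Algorithm:** Enumerate all $A\subseteq Q$ with $|A|\le5k$. For each $A$, let the list of $D$ contain the labels of those $y\in\mathrm{in}(D)\cap\mathrm{univ}(D)$ for which $yv\in A$ for all $v\in\mathrm{in}(D)\setminus\{y\}$. By Claim 2, the labelings correspond exactly to the inner assignments $f$ with $E(f)\cap Q\subseteq A$. Apply Lemma 4.2 with $\kappa:=4k$. Among all assignments found, return one with the fewest edges.

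**Correctness:** Let $f^*$ be a minimum inner assignment, which exists by Lemma 4.3. Then $\mathrm{null}(E(f^*))\le k$. By Lemma 2.3, the set $A^*:=E(f^*)\cap Q$ has size at most $5k$, so it is enumerated. From $|E(f^*)|\le|E(g)|$ and (2), we get $\mathrm{cost}(\lambda_{f^*})\le|F|\le4k$. Thus, for $A^*$ the algorithm finds an inner assignment $f$ with $E(f)\cap Q\subseteq A^*$ and $\mathrm{cost}(\lambda_f)\le\mathrm{cost}(\lambda_{f^*})$. By (2), we have $|E(f)|\le|E(f^*)|$.

**Running time:** Since $|Q|=O(k^2)$, there are $2^{O(k\log k)}$ sets $A$. Each is handled in $2^{O(k\log k)}\cdot\mathrm{poly}(|I|)$ time. ∎

Adding a whole community can increase the nullity arbitrarily. We therefore guess its center and insert its star one edge at a time.

*Proof of Theorem 4.1.* Let $\mathcal C=\{C_1,\dots,C_c\}$ and $\mathcal C_i:=\{C_1,\dots,C_i\}$. For an admissible family $\mathcal D$, let $\mathrm{opt}(\mathcal D)$ be the nullity of a minimum assignment. This value does not decrease when members are added. By Observation 2.1, the input is a yes-instance if and only if $\mathrm{opt}(\mathcal C)\le\tau$.

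Starting with the empty family $\mathcal C_0$, we maintain a minimum assignment for $\mathcal C_i$ of nullity at most $\tau$. For $y\in\mathrm{univ}(C_{i+1})$, let
$$\mathcal D_y:=\mathcal C_i\cup\{\{y,v\}:v\in C_{i+1}\setminus\{y\}\}.$$
The assignments for $\mathcal D_y$ have the same edge sets as the assignments for $\mathcal C_{i+1}$ that give $C_{i+1}$ the center $y$. Hence, $\mathrm{opt}(\mathcal C_{i+1})=\min_y\mathrm{opt}(\mathcal D_y)$.

For each $y$, start from the assignment for $\mathcal C_i$ and insert the pairs $\{y,v\}$ one by one. An insertion adds at most one edge, so the nullity is then at most $\tau+1$. Apply Lemma 4.4 with $k:=\tau+1$ to restore a minimum assignment. If its nullity exceeds $\tau$, then $\mathrm{opt}(\mathcal D_y)>\tau$, and we discard $y$.

If all $y$ are discarded, then $\mathrm{opt}(\mathcal C)>\tau$, and we reject. Otherwise, the best remaining $y$ gives a minimum assignment for $\mathcal C_{i+1}$. In total, Lemma 4.4 is applied at most $cn^2$ times. ∎

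### 4.2 A Faster XP-Algorithm for Stars NWS

**Theorem 4.5.** *Stars NWS can be solved in $2^{O(\tau\log\tau)}\cdot m^\tau\cdot\mathrm{poly}(|I|)$ time.*

We first ignore the weights and use Theorem 4.1 to compute an assignment $g$ for $\mathcal C$ with $\mathrm{null}(E(g))\le\tau$. If there is none, we reject. The routes of $g$ then allow us to locate the local cycles of a weighted solution by guessing only one edge per unit of nullity.

Two communities $C,D$ *conflict* under an assignment $f$ if
$$|C\cap D|\ge2,\qquad f(C)\ne f(D),\qquad C\cap D\ne\{f(C),f(D)\}.$$
If $f(C)\neq f(D)$, then every pair in $C\cap D$ other than $f(C)f(D)$ has different $f$-routes in $C$ and $D$. For $B\subseteq E\cap P$, let $F_B$ be the union of $F(g)$ and all $g$-routes of edges in $B$. By Lemma 2.2, we have $|F_B|\le4\tau+2|B|$.

**Lemma 4.6.** *Let $f$ be an assignment for $\mathcal C$ with $\mathrm{null}(E(f))\le\tau$. There is a set $B\subseteq E(f)$ with $|B|\le\tau$ such that, whenever $C$ and $D$ conflict under $f$, all pairs in $C\cap D$ lie in $Q_g(F_B)$.*

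*Proof.* Extend a maximal independent subset of $E(f)\cap E(g)$ to a maximal independent subset $J$ of $E(f)$. Let $B:=E(f)\setminus J$, so $|B|=\mathrm{null}(E(f))\le\tau$. We use the following fact.

$(\ast)$ If $Z\in T$, $Z\subseteq E(f)$, and $Z\not\subseteq E(g)$, then $Z\setminus E(g)$ meets $B$.

Indeed, otherwise $Z\setminus E(g)$ is a nonempty subset of $J\setminus E(g)$ whose sum lies in the span of $J\cap E(g)$. This contradicts the independence of $J$.

Let $C$ and $D$ conflict under $f$, and let $S:=C\cap D$.

**Case 1:** $C$ and $D$ also conflict under $g$. Every pair in $S$ other than $g(C)g(D)$ is contested for $g$ and hence lies in $Q_g(F_B)$. If $g(C),g(D)\in S$, then $S$ has a third vertex $w$. The route of the contested pair $g(D)w$ in $C$ contains the edge $g(C)g(D)$. So this edge lies in $F(g)$, and thus in $Q_g(F_B)$.

**Case 2:** $C$ and $D$ do not conflict under $g$. Then $g(C)=g(D)$ or $S=\{g(C),g(D)\}$. Let $z:=g(C)\in S$. Every pair $e=zv$ with $v\in S\setminus\{z\}$ lies in $E(g)$ and contains both $g(C)$ and $g(D)$. It suffices to show that all these pairs lie in $F_B$, since the $g$-routes in $C$ of the pairs in $S$ consist of them.

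First, let $e\neq f(C)f(D)$. The $f$-routes of $e$ in $C$ and $D$ form a local cycle $Z$ of $f$. For $H\in\{C,D\}$, the $f$-route of $e$ in $H$ is either $\{e\}$, or it consists of the edge $f(H)g(H)\in E(g)$ and a second edge, which we call the *chord* of $H$. The $g$-route of this chord in $H$ is $\{e,f(H)g(H)\}$. At least one of $C$ and $D$ has a chord.

If a chord lies in $E(g)$, then it is also its own $g$-route in some community. It is thus contested, and its $g$-routes lie in $F(g)$. Otherwise, $Z\setminus E(g)$ is the set of chords, and by $(\ast)$ one of them lies in $B$. In both cases, all $g$-routes of some chord lie in $F_B$. In particular, $e\in F_B$.

Second, let $e=f(C)f(D)$. Then $|S|\ge3$ and $g(C)=g(D)=z$. By symmetry, assume that $f(C)=v$ and $f(D)=z$. Apply the previous argument to $zw$ for some $w\in S\setminus e$. The only chord is $vw$, and its $g$-route in $C$ is $\{zw,zv\}$. Hence, $e\in F_B$. ∎

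Let $Q\subseteq P$ and $A\subseteq Q\cap E$. We call an assignment $f$ *fitting for $(Q,A)$* if $E(f)\cap Q=A$ and all pairs in $C\cap D$ lie in $Q$ whenever $C$ and $D$ conflict under $f$. The next lemma plays the role of the algorithm for fitting solutions in [HKMS24].

**Lemma 4.7.** *In polynomial time, we can find a solution or decide that $E(f)$ is not a solution for any assignment $f$ that is fitting for $(Q,A)$.*

*Proof.* Let $K$ be the set of pairs outside $Q$ that are equal to the intersection of two communities. These two communities do not conflict under a fitting $f$, so their centers lie in the pair. Hence, $K\subseteq E(f)$, and we may stop if $K\not\subseteq E$.

Call two communities *linked* if their intersection has at least three vertices and contains a pair outside $Q$. A *group* is a connected component of this relation. A fitting $f$ is constant on every group.

An *option* for a group $\mathcal G$ is a vertex $y\in\bigcap_{C\in\mathcal G}\mathrm{univ}(C)$ such that the star with center $y$ on $\bigcup_{C\in\mathcal G}C$ meets $Q$ only in edges of $A$. The *private edges* of the option are the edges of this star outside $Q\cup K$.

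Options of different groups have disjoint sets of private edges. To see this, note that a common edge $e\notin Q$ of the two stars lies in a community of each group. These communities are not linked, so their intersection is $e$, and $e\in K$.

For any choice of one option per group, the disjoint union of $A$, $K$, and the private edges gives every community a spanning star. A fitting $f$ defines such a choice, and for this choice the union equals $E(f)$. By dynamic programming over the groups, we compute the minimum total weight of the private edges for each total number of them. We then check whether some entry, together with $A\cup K$, respects $\ell$ and $b$. ∎

*Proof of Theorem 4.5.* Enumerate all $B\subseteq E\cap P$ with $|B|\le\tau$. For $Q:=Q_g(F_B)$, enumerate all $A\subseteq Q\cap E$ with $|A|\le7\tau$, and apply Lemma 4.7. Every edge set found is a solution.

Conversely, let $E(f)$ be a solution. Then $\mathrm{null}(E(f))\le\tau$. For the set $B$ from Lemma 4.6, the assignment $f$ is fitting for $(Q,E(f)\cap Q)$. Since $|F_B|\le6\tau$, Lemma 2.3 gives $|E(f)\cap Q|\le7\tau$. Hence, the algorithm finds a solution.

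There are at most $(\tau+1)m^\tau$ sets $B$. Since $|Q|=O(\tau^2)$, each has $2^{O(\tau\log\tau)}$ sets $A$. ∎

### 4.3 W[1]-hardness for Stars NWS

Finally, we show that Theorem 4.1 does not extend to the weighted problem unless FPT = W[1]. The reduction rewards edges between selected vertices, similar to the Clique reductions for vertex separation problems in [Mar06].

**Theorem 4.8.** *Stars NWS is W[1]-hard for $t$, even if $G$ is a clique, all weights are 1 or 2, and all communities have size at most five.*

*Proof.* We reduce from Clique. Let $(\Gamma,k)$ be an instance with vertex set $U$. We may assume that $k\ge6$ and that $\Gamma$ has at least $\binom k2$ edges.

**Construction:** Let $G$ be the clique on $U$, two vertices $y$ and $z$, and one vertex $p_e$ for each $e\in E(\Gamma)$. The communities are $\{y,z\}$, the pairs $\{y,u\}$ for $u\in U$, and the sets $C_e:=\{y,z,u,v,p_e\}$ for $e=uv\in E(\Gamma)$. The edges $zp_e$ have weight 1, and all other edges have weight 2. Set
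$$\ell:=n-1+k\qquad\text{and}\qquad b:=2\ell-\tbinom k2.$$
The community hypergraph is connected, so $t=k$.

**Correctness:** $(\Rightarrow)$ Let $S$ be a clique of size $k$ in $\Gamma$. Select $yz$, all edges $yu$ with $u\in U$, and all edges $zu$ with $u\in S$. For $e\in E(\Gamma)$, select $zp_e$ if $e\subseteq S$, and $yp_e$ otherwise. The community $C_e$ has center $z$ in the first case and center $y$ in the second. We have selected $\ell$ edges, of which $\binom k2$ have weight 1.

$(\Leftarrow)$ Let $E'$ be a solution. Let $S:=\{u\in U:zu\in E'\}$ and $s:=|S|$, and let $h$ be the number of edges of $\Gamma[S]$. The set $E'$ contains $yz$ and all edges $yu$. Every $p_e$ has a neighbor in $U\cup\{y,z\}$. Let $j$ be the number of vertices $p_e$ with at least two such neighbors. Then $|E'|\ge n-1+s+j$, so $s\le k$.

If $zp_e\in E'$ and $p_e$ has no other neighbor in $U\cup\{y,z\}$, then the center of $C_e$ is $z$, and thus $e\subseteq S$. Hence, at most $h+j$ edges of $E'$ have weight 1, and
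$$2(n-1+k)-\tbinom k2\ \ge\ \omega(E')\ \ge\ 2(n-1+s+j)-h-j.$$
It follows that
$$\tbinom s2-2s\ \ge\ h-2s\ \ge\ \tbinom k2-2k.$$
For $k\ge6$ and $0\le s<k$, we have $s(s-5)/2<k(k-5)/2$. Therefore, $s=k$ and $h=\binom k2$, so $S$ is a clique of size $k$. ∎

Since the reduction has $t=k$, an algorithm for Stars NWS with running time $f(t)\cdot|I|^{o(t)}$ would solve Clique in $f(k)\cdot|U|^{o(k)}$ time.

## 5 Conclusion

We have classified Stars NWS for the parameter $t$: it is FPT without weights and W[1]-hard with two different weights. The same classification holds for $\tau$.

We have not shown that our running times are optimal. Is there a single-exponential algorithm for Unweighted Stars NWS? By Theorem 3.2, it would give a $2^{O(N/\log N)}$-time algorithm for 3-SAT. For the weighted problem, it is open whether the factor $m^t$ can be replaced by $n^t$. Finally, the question of Herrendorf et al. whether Unweighted Connectivity NWS on cliques is polynomial-time solvable for constant $t$ is not answered here.
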